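\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[A short proof of multi-vortex bifurcations]{A short proof of the multi-vortex bifurcations\\ in rotating Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garc\'{\i}a-Azpeitia and Pelinovsky on bifurcations from a small radially symmetric vortex of charge $m_0$ in a rotating harmonic trap. Eigenvalues are counted as lattice points of a triangle, one Schur complement locates all the bifurcation points, and one Taylor expansion gives the vortex configurations. Two elementary inequalities replace the numerical verification for $m_0\le16$. We also show that three phrases of the original statement need a specific reading in order to be true. The direction of the pitchfork, which the original proof leaves open, is shown to be nondegenerate for the last bifurcation, for the modes without radial nodes, and for $m_0\le3$. It remains open in the other cases.

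\medskip
\noindent\textbf{Keywords:} Gross--Pitaevskii equation, rotating vortices, Landau levels, Morse index, symmetry-breaking bifurcations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns vortices of a Bose--Einstein condensate that rotates with frequency $\Omega$ in a symmetric harmonic trap. In polar coordinates on $\mathbb R^2$, the steady states with chemical potential $\mu$ solve the Gross--Pitaevskii equation
\begin{equation}\label{GP}
\mu U=-\Delta U+r^2U+|U|^2U+i\Omega\,\partial_\theta U .
\end{equation}
They are the critical points of the energy
\[
E_\mu(U)=\int_{\mathbb R^2}\Big(|\nabla U|^2+(r^2-\mu)|U|^2+\tfrac12|U|^4+i\Omega\,\bar U\partial_\theta U\Big)\,dx\,dy .
\]
By the eigenvalues of a solution we mean those of the Hessian of $E_\mu$ at that solution.

Vortices of energy minimizers were studied by Seiringer \cite{Se} and by Ignat and Millot \cite{IM}. For the existence and stability of radially symmetric vortices we refer to \cite{CG,KKC,KP}. Pelinovsky and Kevrekidis \cite{PK} found that an off-center vortex bifurcates from the vortex of charge one. Garc\'{\i}a-Azpeitia and Pelinovsky \cite{GP} extended this to every charge $m_0$ in the small-amplitude limit. Their theorem is the subject of this paper, and we know of no other proof of it. Near $\Omega=2$ the problem is related to the lowest Landau level equation, whose stationary waves are studied in \cite{BBCE,GGT,GHT}.

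We use the terminology of \cite{GP}. At a bifurcation point $\Omega_{m,n}$ with $m>m_0$, the Hessian has a null vector in the angular modes $m$ and $2m_0-m$. With $k=m-m_0$, the point is \emph{non-resonant} if the kernel is one-dimensional in the dihedral symmetry class
\begin{equation}\label{sym}
U(r,\theta+2\pi/k)=e^{2\pi im_0/k}\,U(r,\theta),\qquad U(r,-\theta)=\bar U(r,\theta).
\end{equation}
A bifurcation is \emph{global} if the connected set of bifurcating solutions is unbounded, approaches $\Omega=0$ or $\Omega=2$, or meets the radial vortex at another value of $\Omega$. The following is Theorem~1 of \cite{GP}, with the readings explained in Remarks~\ref{rem-side} and~\ref{rem-read}.

\begin{theorem}\label{main}
Fix $m_0\in\mathbb N$ and put
\[
\omega=\mu+m_0\Omega,\quad \gamma=\frac{(2m_0)!}{4^{m_0}(m_0!)^2},\quad N=\frac{m_0(m_0+1)}2,\quad Z=m_0,\quad B=\frac{m_0(m_0-1)}2 .
\]
The following holds for all sufficiently small amplitudes $a>0$.
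\begin{itemize}
\item[(i)] Equation \eqref{GP} has a radially symmetric vortex of charge $m_0$ with positive profile. It depends smoothly on $a$, and $\omega=2(m_0+1)+\gamma a^2+\cO(a^4)$.

\item[(ii)] At $\Omega=0$ this vortex has $2N$ negative eigenvalues of order one, a simple zero eigenvalue, and $2Z$ eigenvalues of order $\cO(a^2)$ in the non-radial modes. The other eigenvalues are positive.

\item[(iii)] There are constants $C>0$ and $D\ge0$, depending only on $m_0$, such that $1+B$ global bifurcations, counted with multiplicity, occur in $[Da^2,2-Ca^2]$. They occur at $B$ points $\Omega_{m,n}$ whose limits as $a\to0$ lie in $(0,2)$, and at a ``last'' point $\Omega_{m_0+1,0}=2+\cO(a^2)$. From $\Omega=Da^2$ up to the first of them, the vortex has exactly $2N$ negative eigenvalues and a simple zero eigenvalue. Each of the bifurcations turns two negative eigenvalues positive. If $m_0\le16$, exactly $2(m_0-1)$ negative eigenvalues remain for $\Omega$ near $2-Ca^2$.

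\item[(iv)] A smooth pitchfork family $(U_b,\Omega(b))$ leaves each non-resonant point on one side: $\Omega(b)-\Omega_{m,n}$ is even in $b$ and does not change sign. If the family lies to the right (respectively, left) of $\Omega_{m,n}$, it has one more (respectively, one less) negative eigenvalue in the class \eqref{sym} than the radial vortex.

\item[(v)] Let $\Omega_{m,n}$ be one of the first $B$ points. Assume that it is non-resonant at $a=0$ or, more generally, that it is non-resonant and $m>3m_0/2$. Then the new family has a regular polygon of $m-m_0$ charge-one vortices around a center of total charge $2m_0-m$. At the last point, the new family has an off-center charge-one vortex if $m_0=1$, an asymmetric pair of charge-one vortices if $m_0=2$, and vortices of total charge $m_0$ near the center if $m_0\ge3$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem-side}
In \cite{GP}, ``on one side'' is explained as the expansion $\Omega(b)=\Omega_{m,n}+cb^2+\cO(b^4)$, and $c$ is not evaluated. This allows $\Omega(b)$ to be constant, and so does item (iv). In Appendix~\ref{app-dir} we prove that $c\neq0$ at the last point whenever it is non-resonant, at the other points with $n=0$, and at all points if $m_0\le3$. For $m_0\ge4$ and $n\ge1$, a constant $\Omega(b)$ is excluded neither in \cite{GP} nor here.
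\end{remark}

\begin{remark}\label{rem-read}
Three readings of the statement in \cite{GP} are forced.
\begin{itemize}
\item[(a)] The count in (iv) must be made in the class \eqref{sym}. In the whole space, ``one less'' becomes ``two less'' (Remark~\ref{rem-full}).
\item[(b)] The proof of (v) in \cite{GP} uses a bound on the inverse Hessian that is uniform in $a$, which amounts to non-resonance at $a=0$. If non-resonance is assumed only for $a>0$, the conclusion can fail when $m\le3m_0/2$ (Appendix~\ref{app-ex}).
\item[(c)] The pair in (v) is asymmetric in the sense that its midpoint is not the center of the trap. Contrary to the description in \cite[Section 5.2]{GP}, its two vortices are equally far from the center (Section~\ref{sec-pair}).
\end{itemize}
\end{remark}

From \cite{GP} we keep the Fourier blocks of the Hessian, the $2\times2$ matrices near $\Omega=2$, and the use of the local and global bifurcation theorems in the class \eqref{sym}. The proof becomes shorter for four reasons. First, we label the oscillator modes by their two classical Landau indices, so that $N$, $Z$ and $B$ are read off a triangle. Second, one Schur complement replaces the separate perturbation expansions. Third, we fix $a$ before bifurcating, so that no estimate uniform in $a$ is needed and the last point requires no separate construction. Fourth, the zeros are read off the first term of a Taylor series at the origin. In addition, Lemma~\ref{lem-ineq} proves by hand what is checked numerically in \cite{GP}, and the global argument covers resonant points. No result of \cite{GP} is used.

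Section~2 introduces the radial vortex and the reduction of its Hessian. Section~3 counts eigenvalues, Section~4 constructs the secondary branches, and Section~5 locates their zeros. The appendix contains three computations on points that \cite{GP} does not settle. Only the first enters Theorem~\ref{main}: it shows that none of the $2Z$ small eigenvalues in (ii) vanishes.

\section{Preliminaries}

From now on $p=m_0$ and $z=re^{i\theta}$. We regard $L^2=L^2(\mathbb R^2;\mathbb C)$ as a real Hilbert space with $\langle u,v\rangle=\frac1{2\pi}\operatorname{Re}\int u\bar v$. The space $X=\{u\in H^2:r^2u\in L^2\}$ embeds in the bounded continuous functions, and compactly in $L^2\cap L^6$. The number of negative eigenvalues of an operator $T$ is denoted by $\ind T$.

\subsection{Harmonic oscillator in the rotating frame}

Let $L=-\Delta+r^2$, with domain $X$, and let $J=-i\partial_\theta$. For integers $j,\ell\ge0$ put $q=j-\ell$ and $n=\min(j,\ell)$. The special Hermite functions
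\[
h_{j,\ell}=\Big(\frac{2\,n!}{(n+|q|)!}\Big)^{1/2}r^{|q|}\,\cL_n^{|q|}(r^2)\,e^{-r^2/2}e^{iq\theta},
\]
where $\cL_n^{\alpha}$ is the Laguerre polynomial, form an orthonormal basis over $\mathbb C$. They satisfy $Lh_{j,\ell}=2(j+\ell+1)h_{j,\ell}$ and $Jh_{j,\ell}=(j-\ell)h_{j,\ell}$; see, e.g., \cite{GHT}. For $h_j:=h_{j,0}=\sqrt{2/j!}\,z^je^{-r^2/2}$, a Gamma integral gives
\begin{equation}\label{four}
\langle h_{j_1}h_{j_2},h_{j_3}h_{j_4}\rangle=\frac{S!}{2^S\sqrt{j_1!\,j_2!\,j_3!\,j_4!}}\qquad\text{if }j_1+j_2=j_3+j_4=S .
\end{equation}
In particular, $\|h_p^2\|^2=\gamma$.

For $k\ge0$, let $Y_k\subset L^2$ consist of the functions $V_+(r)e^{i(p+k)\theta}+V_-(r)e^{i(p-k)\theta}$ with real $V_\pm$. Then $L^2=\bigoplus_{k\ge0}(Y_k\oplus iY_k)$. The operator
\[
A_\Omega=L-2(p+1)-\Omega(J-p)
\]
is diagonal on $Y_k$. Its eigenvalue on $h_{j,\ell}$, where $j-\ell=p\pm k$, is
\begin{equation}\label{eig}
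2(j+\ell-p)\mp k\Omega=4\ell\pm k(2-\Omega).
\end{equation}

\subsection{Primary branch}

With $U=au$ and $\eps=\omega-2(p+1)$, equation \eqref{GP} becomes
\begin{equation}\label{F}
F(u,\Omega):=A_\Omega u-\eps u+a^2|u|^2u=0 .
\end{equation}

\begin{lemma}\label{lem-primary}
For small $a$, equation \eqref{F} has a solution $\phi=\psi(r)e^{ip\theta}$ with $\psi>0$ on $(0,\infty)$. The pair $(\phi,\eps)$ is independent of $\Omega$ and analytic in $a^2$, with $\phi=h_p+\cO_X(a^2)$ and $\eps=\gamma a^2+\cO(a^4)$.
\end{lemma}

\begin{proof}
On $Y_0$, the operator $A_\Omega$ is independent of $\Omega$ and has the simple eigenvalues $0,4,8,\dots$. Hence $(w,\eps)\mapsto A_\Omega w-\eps h_p$, with $w\in X\cap Y_0$ orthogonal to $h_p$, is an isomorphism onto $Y_0$. The implicit function theorem gives $\phi=h_p+w$ and $\eps$. Pairing \eqref{F} with $h_p$ gives the expansion of $\eps$. The operator $A_\Omega+a^2\psi^2$ on $Y_0$ has the eigenfunction $\phi$ with eigenvalue $\eps<4$, while its second eigenvalue is at least $4$. So $\phi$ is its ground state, and $\psi>0$.
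\end{proof}

Lemma~\ref{lem-primary} is item (i) of Theorem~\ref{main}; see also \cite{CG}.

\subsection{Blocks of the Hessian operator}

The Hessian at $\phi$ is
\[
\cH=\partial_uF(\phi,\Omega)=A_\Omega+\eps W,\qquad Wv=\frac{a^2}{\eps}\big(2|\phi|^2v+\phi^2\bar v\big)-v .
\]
For $|\Omega|<2$ it is self-adjoint on $X$ and bounded below, with compact resolvent. The bounded operator $W$ preserves each $Y_k$ and $iY_k$, and $W\ge-1$. It is analytic in $\eps$, with limit $W_0v=\gamma^{-1}(2|h_p|^2v+h_p^2\bar v)-v$ at $\eps=0$.

Put $H_k=\cH|_{Y_k}$ and fix $K>\|W_0\|+1$. By the min-max principle, for small $\eps$ and all $k$,
\begin{equation}\label{weyl}
\text{corresponding eigenvalues of $H_k$ and $A_\Omega|_{Y_k}$ differ by less than $K\eps$.}
\end{equation}

The rotations $\rho_\alpha u=e^{-ip\alpha}u(r,\theta+\alpha)$ fix $\phi$ and commute with $F$. For $k\ge1$, the rotation $\rho_{\pi/2k}$ maps $Y_k$ onto $iY_k$, so \emph{each eigenvalue of $H_k$ counts twice for $\cH$}. On $iY_0$ we have $\cH=A_\Omega-\eps+a^2\psi^2\ge0$, with kernel $\mathbb R\,i\phi$. On $Y_0$ we have $H_0=A_\Omega-\eps+3a^2\psi^2>0$. Thus the radial modes contribute one zero eigenvalue and otherwise positive ones.

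The next lemma is the only other perturbation argument that we need.

\begin{lemma}\label{lem-red}
Fix $k\ge0$ and $\Omega_0\in[0,2]$, and let $P$ be the orthogonal projection onto the kernel of $A_{\Omega_0}|_{Y_k}$. Let $\Omega=\Omega_0-\eps s$ with $|s|\le K$ and $\eps>0$ small. There is a symmetric matrix $M$ on the range of $P$, analytic in $(s,\eps)$ up to $\eps=0$, such that
\begin{gather*}
M=P\big(s(J-p)+W_0\big)P+\cO(\eps),\\
\dim\ker H_k=\dim\ker M,\qquad \ind H_k=\ind A_{\Omega_0}|_{Y_k}+\ind M .
\end{gather*}
If $H_kw=\eps f$, then $MPw=Pf+\cO(\eps\|f\|)$ and $\|w-Pw\|_X=\cO\big(\eps\|Pw\|+\eps\|f\|\big)$.
\end{lemma}

\begin{proof}
Write $H_k=A_{\Omega_0}+\eps T$, where $T=s(J-p)+W$ is bounded on $Y_k$, and put $Q=I-P$. For small $\eps$, the operator $QH_kQ$ on the range of $Q$ has the same index as $A_{\Omega_0}|_{Y_k}$, and its inverse $G$ is uniformly bounded into $X$. Its Schur complement in $H_k$ is $\eps M$, where $M=PTP-\eps PTGQTP$. This gives the nullity and the index. The equation $H_kw=\eps f$ splits into $Qw=\eps GQ(f-TPw)$ and $PTw=Pf$, which gives the last assertion.
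\end{proof}

\section{Secondary bifurcation points}

\subsection{Eigenvalues for $\Omega$ near $0$}

At $\Omega=0$, the eigenvalue \eqref{eig} is negative at the $N$ lattice points of the triangle $j+\ell<p$. It vanishes at the $p+1$ points with $j+\ell=p$, of which $Z=p$ have $k\ge1$. Elsewhere it is at least $2$. By \eqref{weyl}, this gives the counts in item (ii). The $2Z$ small eigenvalues are nonzero by Appendix~\ref{app-small}.

At $\Omega=K\eps$, the eigenvalues \eqref{eig} in the triangle are at most $-1$, and all others with $k\ge1$ are at least $K\eps$. Hence \eqref{weyl} gives
\begin{equation}\label{start}
\ind\cH=2N\quad\text{and}\quad\ker\cH=\mathbb R\,i\phi\qquad\text{at }\Omega=K\eps .
\end{equation}

\subsection{Zero eigenvalues for $\Omega$ between $0$ and $2$}

Removing the side $\ell=0$ from the triangle leaves $N-p=B$ points. To each of them we assign
\begin{equation}\label{labels}
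k=p-j+\ell,\qquad m=p+k,\qquad n=\min(j,\ell),\qquad \Omega_0=2-\frac{4\ell}{k}=\frac{2(p-j-\ell)}k .
\end{equation}

\begin{proposition}\label{prop-int}
For each of these $B$ points, the block $H_k$ is singular at a value $\Omega_{m,n}=\Omega_0+\cO(\eps)$. There its kernel is spanned by $v=h_{j,\ell}+\cO_X(\eps)$, and $\ind H_k$ drops by one as $\Omega$ increases. These are the only singularities of the blocks $H_k$ for $\Omega\in[K\eps,2-K\eps]$.
\end{proposition}

\begin{proof}
If $H_k$ is singular, then $k\ge1$, and by \eqref{weyl} one of the numbers \eqref{eig} has modulus less than $K\eps$. Since $2-\Omega\ge K\eps$, it carries the lower sign. So $\Omega_0=2-4\ell/k$ satisfies $|\Omega-\Omega_0|<K\eps$. Therefore $0<\Omega_0<2$, which means $\ell\ge1$ and $j+\ell<p$.

For such a point, Lemma~\ref{lem-red} gives the scalar $M=-ks+\langle W_0h_{j,\ell},h_{j,\ell}\rangle+\cO(\eps)$. It decreases in $s$ and has exactly one zero in $|s|\le K$.
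\end{proof}

\begin{remark}\label{rem-res}
By \eqref{eig}, a null vector of $A_{\Omega_0}$ in $Y_{\nu k}$ has the indices $(p-\nu(p-j),\nu\ell)$. So the point is non-resonant at $a=0$ exactly when $2j<p$. In that case it is non-resonant for small $a$, and $2k>p$, that is, $m>3m_0/2$.
\end{remark}

\subsection{Zero eigenvalues for $\Omega$ near $2$}

Let $\Omega=2-\eps s$. By \eqref{eig} we have $A_2\ge0$, with kernel spanned by the $h_j$. For $1\le k\le p$, formula \eqref{four} shows that the matrix of Lemma~\ref{lem-red} in the basis $(h_{p+k},h_{p-k})$ tends to
\begin{equation}\label{Mk}
M_k(s)=\begin{pmatrix}2c_k-1+ks&d_k\\ d_k&2c_{-k}-1-ks\end{pmatrix}.
\end{equation}
Here $c_{\pm k}=\gamma^{-1}\|h_ph_{p\pm k}\|^2$ and $d_k=\gamma^{-1}\langle h_p^2,h_{p+k}h_{p-k}\rangle$, so that $c_0=d_0=1$ and
\begin{equation}\label{ratios}
\frac{c_k}{c_{k-1}}=\frac{2p+k}{2p+2k},\qquad \frac{c_{-k}}{c_{1-k}}=\frac{2p+2-2k}{2p+1-k},\qquad \frac{d_k}{d_{k-1}}=\sqrt{\frac{p+1-k}{p+k}} .
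\end{equation}
Put $s_*=1/(p+1)$. We exhibit a negative and a positive direction of $M_k(s)$.

\begin{lemma}\label{lem-ineq}
Let $2\le k\le p$.
\begin{itemize}
\item[(a)] We have $\tau_k:=c_k+c_{-k}-1<d_k$.
\item[(b)] If $p\le16$, then $2c_k-1+ks_*>0$.
\end{itemize}
Consequently, $\det M_k(s)<0$ if $p\le16$ and $s\ge s_*$.
\end{lemma}

\begin{proof}
(a) We use induction on $k$. For $k=2$, formulas \eqref{ratios} give
\[
d_2^2-\tau_2^2=\frac{8p^3+52p^2-53p-25}{4(p+1)(p+2)^2(2p-1)^2}>0 .
\]
Let $k\ge3$. If $\tau_{k-1}\le0$, then $\tau_k\le0<d_k$. Otherwise put $\xi=\sqrt{p/(p+k)}$ and $\eta=\sqrt{(p+1-k)/p}$. The three ratios \eqref{ratios} are $\frac{1+\xi^2}2$, $\frac{2\eta^2}{1+\eta^2}\le\eta$, and $\xi\eta$. Since $c_{\pm(k-1)}\ge\tau_{k-1}$,
\[
\frac{\tau_k}{\tau_{k-1}}\le1-\frac{1-\xi^2}2-(1-\eta)=\xi\eta-(1-\xi)\Big(\frac{1+\xi}2-\eta\Big)\le\xi\eta .
\]
The last step holds because $1-\xi\le\frac k{2p}\le\frac{k-1}p\le2(1-\eta)$. Hence $\tau_k<\xi\eta\,d_{k-1}=d_k$.

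(b) We must show that $\chi_k=2(p+1)c_k/(p+1-k)$ exceeds $1$. We have $\chi_0=2$, and by \eqref{ratios} the difference $\chi_k-\chi_{k-1}$ has the sign of $2p-k(p-k)$. For $p\le8$ this is never negative. For $p\ge9$ it is nonpositive exactly when $3\le k\le p-3$, so it suffices to consider $R_p:=\chi_{p-3}$. For $p\ge9$,
\[
\frac{R_{p+1}}{R_p}=\frac{3p(p+2)(3p-1)(3p-2)}{8(p^2-1)(4p^2-1)}<1,
\]
because the denominator exceeds the numerator by $5p^4-27p^3+8p^2-12p+8$. Finally,
\[
R_{16}=\frac{17}2\cdot\frac{33\cdot35\cdot37\cdot39\cdot41\cdot43\cdot45}{46\cdot48\cdot50\cdot52\cdot54\cdot56\cdot58}=1.11\ldots>1 .
\]

The quadratic form of $M_k(s)$ is thus negative at $(1,-1)$ by (a), and positive at $(1,0)$ by (b).
\end{proof}

\begin{proposition}\label{prop-last}
There is $s_0\in(0,s_*)$ such that the following holds for small $\eps$ and $s\in[s_0,K]$.
\begin{itemize}
\item[(a)] The block $H_1$ is singular only at one value $\Omega_{p+1,0}=2-\eps s_*+\cO(\eps^2)$. There its kernel is spanned by $v=h_{p-1}-d_1h_{p+1}+\cO_X(\eps)$, and $\ind H_1$ drops from $1$ to $0$ as $\Omega$ increases.
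\item[(b)] For $2\le k\le p$, the block $H_k$ is singular for at most finitely many $s$. If $p\le16$, it is always invertible and has index $1$.
\item[(c)] For $k>p$, the block $H_k$ is positive definite.
\end{itemize}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem-red} to the blocks with $1\le k\le p+1$, and choose $s_0>1/(p+2)$ close to $s_*$.

The matrix $M_1(s)$ has positive trace and determinant $s(s_*-s)$. The kernel of $M_1(s_*)$ is spanned by $(-d_1,1)$. This gives (a).

For $2\le k\le p$, the function $\det M$ is analytic in $s$ and close to a nonzero polynomial, so it has finitely many zeros. If $p\le16$, it is negative on $[s_0,K]$ by Lemma~\ref{lem-ineq}. This gives (b).

For $k=p+1$, the matrix $M$ is the scalar $2c_{p+1}-1+(p+1)s+\cO(\eps)$, which is positive on $[s_0,K]$. Now let $k\ge p+2$. The eigenvalues \eqref{eig} with the upper sign are at least $k\eps s_0>\eps$. Those with the lower sign have $\ell\ge k-p$, hence $k\le(p+1)\ell$, so they are at least $\ell(4-(p+1)K\eps)>\eps$. Since $W\ge-1$, we obtain (c).
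\end{proof}

\begin{remark}
Take $D=2K\gamma$ and $C=\gamma(s_0+s_*)/2$. Then \eqref{start} and Propositions~\ref{prop-int} and~\ref{prop-last} give all the eigenvalue counts in item (iii). They also show that the last point is non-resonant if $p\le16$.
\end{remark}

\section{Secondary branches}

We now fix a small $a>0$. Let $\Omega_*$ be one of the $1+B$ points, with singular block $H_k$ and null vector $v$. The class \eqref{sym} is $\mathcal Y_k=\bigoplus_{\nu\ge0}Y_{\nu k}$. The map $F$ is real-analytic from $(X\cap\mathcal Y_k)\times(0,2)$ to $\mathcal Y_k$. Since $H_0>0$, non-resonance means that $H_{2k},H_{3k},\dots$ are invertible at $\Omega_*$.

\subsection{Local bifurcation}

We use the theorems of Crandall and Rabinowitz \cite[Theorem 1.7]{CR1}, \cite[Theorem 1.16]{CR2} in the following form. Suppose that $F$ is analytic, $F(\phi,\Omega)\equiv0$, and $\partial_uF(\phi,\Omega)$ is self-adjoint with compact resolvent. Suppose that it has a simple eigenvalue $\lambda(\Omega)$ with $\lambda(\Omega_*)=0$ and $\lambda'(\Omega_*)>0$, and let $v$ span the kernel. Then the nontrivial solutions near $(\phi,\Omega_*)$ form a unique analytic curve $(u_b,\Omega(b))$, where $u_b-\phi-bv$ is $\cO(b^2)$ and orthogonal to $v$. The eigenvalue of $\partial_uF(u_b,\Omega(b))$ near zero has the sign of $-b\,\Omega'(b)$.

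\begin{proposition}\label{prop-local}
If $\Omega_*$ is non-resonant, item (iv) of Theorem~\ref{main} holds with $U_b=au_b$.
\end{proposition}

\begin{proof}
We have $\lambda'(\Omega_*)\|v\|^2=\langle(p-J)v,v\rangle$. This is $k+\cO(\eps)$ at the first $B$ points and $1-d_1^2+\cO(\eps)$ at the last one. So it is positive, and the theorems apply in $\mathcal Y_k$.

The rotation $\rho_{\pi/k}$ preserves $\mathcal Y_k$ and sends $v$ to $-v$. By uniqueness, $u_{-b}=\rho_{\pi/k}u_b$ and $\Omega(b)$ is even. By analyticity, $\Omega(b)-\Omega_*$ and $b\,\Omega'(b)$ have the same constant sign, possibly zero, for small $b\ne0$. To the right of $\Omega_*$, the small eigenvalue is therefore negative at $u_b$ and positive at $\phi$. To the left, the signs are reversed. The other eigenvalues keep their signs.
\end{proof}

\begin{remark}\label{rem-full}
Suppose that $H_k$ is the only singular block. In the whole space, three eigenvalues vanish at $\Omega_*$. Two of them remain zero along the branch, with eigenvectors $iu_b$ and $\partial_\theta u_b$. So the full index of $u_b$ exceeds that of $\phi$ by one on the right, and is smaller by two on the left. The second case occurs at the last point for $p=4$ (Appendix~\ref{app-dir}).
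\end{remark}

\subsection{Global bifurcation}

We use Rabinowitz's theorem \cite{Ra} in the form of \cite[Theorem II.3.3]{Ki}. Let $u+\mathcal K(u,\Omega)=0$ have the solution $\phi$ for all $\Omega$ in an open interval, where $\mathcal K$ is $C^1$ and is a compact map for $\Omega$ in compact subintervals. Suppose that the Leray--Schauder index of $\phi$ changes across an isolated singular value $\Omega_*$. Then a connected set of nontrivial solutions bifurcates there, and it is unbounded, approaches an end of the interval, or meets $\phi$ at another value of $\Omega$.

\begin{proposition}\label{prop-global}
Each of the $1+B$ points, resonant or not, is a point of global bifurcation in the class \eqref{sym}.
\end{proposition}

\begin{proof}
For $0<\Omega<2$, the operator $T_\Omega=L-\Omega J$ has the eigenvalues $(2-\Omega)j+(2+\Omega)\ell+2$. So it is positive and is an isomorphism from $X$ to $L^2$. Thus
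\[
T_\Omega^{-1}F(u,\Omega)=u+T_\Omega^{-1}\big(a^2|u|^2u-(\omega-p\Omega)u\big)
\]
is a compact perturbation of the identity. Its derivative $T_\Omega^{-1}\cH$ is symmetric for the product $\langle T_\Omega\cdot,\cdot\rangle$, so it has as many negative eigenvalues as $\cH$. In each symmetry class, the Leray--Schauder index of $\phi$ at a nonsingular $\Omega$ is therefore $(-1)^{\ind\cH}$, with the index taken in that class.

By Section~3, the singular value $\Omega_*$ is isolated, finitely many blocks are singular there, and $\ind H_k$ changes parity. Let $k'$ be the largest multiple of $k$ for which $\ind H_{k'}$ changes parity at $\Omega_*$. Then the index of $\cH$ on $\mathcal Y_{k'}\subset\mathcal Y_k$ changes parity, and the theorem applies in $\mathcal Y_{k'}$.
\end{proof}

Passing to the largest symmetry group is a standard device of equivariant bifurcation theory; see \cite{IV}. Proposition~\ref{prop-global} completes the proof of item (iii).

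\section{Individual vortices along the secondary branches}

Let $\Omega_*$ be non-resonant. Put $q=p-k=2m_0-m$ and $\sigma=p-|q|\ge1$. Since $u_{-b}$ is a rotation of $u_b$, we may take $b=t^\sigma$ with $t>0$. We look for zeros in an arbitrary fixed disk $r\le R$. The charge of a zero is its local degree.

\begin{lemma}\label{lem-zeros}
As $t\to0$, all zeros of $u_b$ in the disk satisfy $r=\cO(t)$, and $t^{-p}u_b(t\zeta)$ converges in $C^1_{\rm loc}$ to
\[
\Pi(\zeta)=\begin{cases}\kappa_0\zeta^p+\kappa_1\bar\zeta^{\,|q|},&q<0,\\[2pt] \sum_{0\le i\le p/k}\kappa_i\,\zeta^{p-ik},&q\ge0.\end{cases}
\]
The coefficients $\kappa_i$ are real, and $\kappa_0,\kappa_1>0$.
\end{lemma}

\begin{proof}
By interior elliptic regularity, $u_b(z)$ is smooth in $(b,z)$. Write $u_b=\sum b^iv_i$, with $v_0=\phi$ and $v_1=v$, and $\Omega(b)=\sum\Omega^{(i)}b^i$. For $i\ge2$, equation \eqref{F} gives
\begin{equation}\label{rec}
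\cH v_i=\sum_{2\le\nu<i}\Omega^{(\nu)}(J-p)v_{i-\nu}-a^2\sum_{\substack{i_1+i_2+i_3=i\\ i_1,i_2,i_3<i}}v_{i_1}v_{i_2}\bar v_{i_3}.
\end{equation}
Since $H_{\nu k}$ is injective for $\nu\ge2$, induction shows that $v_i$ contains only the angular modes $p+\nu k$ with $|\nu|\le i$. Hence the Taylor series of $u_{t^\sigma}(z)$ at $(t,z)=(0,0)$ contains only monomials
\[
t^{i\sigma}z^\alpha\bar z^\beta\qquad\text{with }\alpha-\beta=p+\nu k,\quad|\nu|\le i .
\]
Their coefficients are real by \eqref{sym}.

Each of these monomials has degree at least $p$. Indeed, if $q\ge0$, then $\sigma=k$ and the degree is $p+(i+\nu)k+2\beta$. If $q<0$, then $\alpha+\beta\ge p$ for $i=0$, while $\alpha+\beta\ge|q|$ for $i\ge1$, with equality only for $\bar z^{|q|}$. In both cases the terms of degree $p$ add up to $t^p\,\Pi(z/t)$.

Taylor's theorem now gives the convergence, and also the bound $|u_b-\phi|\le\mathrm{const}\cdot t(t+r)^{p-1}$ in the disk. By elliptic regularity, the limits of $\phi$ and $v$ as $a\to0$ hold in $C^\infty_{\rm loc}$. Since $\cL_n^{|q|}(0)>0$, this gives $\kappa_0,\kappa_1>0$ for small $a$. As $\psi>0$, it follows that $|\phi|/r^p$ has a positive lower bound in the disk. So the zeros satisfy $r=\cO(t)$.
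\end{proof}

Thus each nondegenerate zero $\zeta$ of $\Pi$ gives exactly one zero $t\zeta+o(t)$ of $u_b$, with the same charge. Near a degenerate zero of $\Pi$, the total charge is preserved.

\subsection{Vortex polygons}

Let $2k>p$. By Remark~\ref{rem-res}, this covers both hypotheses in item (v). Then $\Pi$ has two terms, and for $\zeta=\varrho e^{i\theta}$,
\[
\Pi=\varrho^{|q|}e^{iq\theta}\big(\kappa_0\varrho^\sigma e^{ik\theta}+\kappa_1\big).
\]
The bracket has exactly $k$ zeros, and its Jacobian is positive there because $\sigma k>0$. They give $k=m-m_0$ vortices of charge one, which form a regular polygon by \eqref{sym}. The degree of $\Pi$ around $0$ is $q$. So the remaining zeros lie at distance $o(t)$ from the center and have total charge $2m_0-m$.

\subsection{Configurations at the last point}\label{sec-pair}

Here $k=1$. If $p=1$, then $\Pi=\kappa_0\zeta+\kappa_1$, which gives one off-center vortex of charge one.

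If $p\ge3$, we use only that the bifurcating solutions converge uniformly to $\phi$. Near the bifurcation point they do not vanish in a given annulus $0<r_1\le r\le R$, and they have winding number $p$ there. This also applies to the solutions of Proposition~\ref{prop-global}, so non-resonance is not needed.

If $p=2$, then $\Pi=\kappa_0\zeta^2+\kappa_1\zeta+\kappa_2$, where $\kappa_0\to1$ and $\kappa_1\to\sqrt2$ as $a\to0$, and $\kappa_2=v_2(0)$. By \eqref{rec},
\begin{equation}\label{v2}
\cH v_2=-\eps f,\qquad f=\frac{a^2}\eps\big(2\phi|v|^2+\bar\phi v^2\big).
\end{equation}
The component of $v_2$ in $Y_0$ vanishes at the origin. By \eqref{four}, we have $\langle f,h_4\rangle\to-5/(6\sqrt3)$ and $\langle f,h_0\rangle\to0$. By Lemma~\ref{lem-red} and \eqref{Mk}, the component of $v_2$ in $Y_2$ therefore tends to $x_4h_4+x_0h_0$, where
\[
\begin{pmatrix}11/12&1/\sqrt6\\ 1/\sqrt6&-1/3\end{pmatrix}\begin{pmatrix}x_4\\x_0\end{pmatrix}=\begin{pmatrix}5/(6\sqrt3)\\0\end{pmatrix}.
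\]
Hence $x_0=5\sqrt2/17$ and $\kappa_2\to10/17$. The roots of $\Pi$ tend to
\[
\zeta_\pm=\frac{-1\pm i\sqrt{3/17}}{\sqrt2}.
\]
They are simple and their sum is nonzero. So $u_b$ has two vortices of charge one whose midpoint is off the center. By \eqref{sym}, they are mirror images in the real axis.

This proves item (v) and completes the proof of Theorem~\ref{main}.

\appendix

\section{Three further computations}

\subsection{Small eigenvalues at $\Omega=0$}\label{app-small}

By Lemma~\ref{lem-red}, the $2Z$ small eigenvalues are nonzero provided that $2\|h_ph_{j,\ell}\|^2\ne\gamma$ for $j+\ell=p$. Put $\alpha=|j-\ell|$ and $n=\min(j,\ell)$. We use the classical identities
\begin{gather*}
\cL_n^\alpha(x)^2=\frac{(n+\alpha)!}{4^nn!}\sum_{i=0}^n\binom{2n-2i}{n-i}\frac{(2i)!}{i!\,(\alpha+i)!}\,\cL_{2i}^{2\alpha}(2x),\\
\int_0^\infty y^{2n+2\alpha}\cL_{2i}^{2\alpha}(y)e^{-y}\,dy=(2n+2\alpha)!\binom{2n}{2i}.
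\end{gather*}
The first is in \cite[8.976]{GR}, and the second follows from Rodrigues' formula. Vandermonde's sum then gives
\[
\|h_ph_{j,\ell}\|^2=4^{-p}\binom{2j}j\binom{2\ell}\ell .
\]
The exponent of $2$ in $\binom{2j}j$ is the binary digit sum of $j$, which is subadditive. So $2\binom{2j}j\binom{2\ell}\ell$ is divisible by a higher power of $2$ than $\binom{2p}p$, and the two numbers differ.

For $p=5$ and $j=2$ they are $240$ and $252$, so the corresponding eigenvalue is negative. Thus $D=0$ is not possible in general, which answers a question in \cite[Remark 2]{GP}.

\subsection{Direction of the pitchforks}\label{app-dir}

Pairing \eqref{rec} for $i=3$ with $v$ gives
\[
\Omega^{(2)}\langle(p-J)v,v\rangle=-a^2\|v^2\|^2-2\eps\langle f,v_2\rangle=:-\eps\,\Gamma_\eps,
\]
with $f$ as in \eqref{v2}. The branch goes to the left if $\Gamma_\eps>0$ and to the right if $\Gamma_\eps<0$. We compute the limit $\Gamma$ of $\Gamma_\eps$ by applying Lemma~\ref{lem-red} to \eqref{v2} on $Y_0$, where $M\to2$, and on $Y_{2k}$.

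At the last point, \eqref{four} gives the limits
\begin{gather*}
\gamma^{-1}\|v^2\|^2\to\Lambda=\frac{2p}{2p-1}+\frac{4p^2}{(p+1)^2}+\frac{p^2(2p+1)}{2(p+1)^3},\qquad \langle f,h_p\rangle\to f_0=2-\frac p{(p+1)^2},\\
\big(\langle f,h_{p+2}\rangle,\langle f,h_{p-2}\rangle\big)\to\mathbf f=\Big(-\frac{p(2p+1)}{2(p+1)^{3/2}\sqrt{p+2}},\ \frac{2(2-p)\sqrt{p(p-1)}}{(p+1)(2p-1)}\Big).
\end{gather*}
For $p=1$ the second entry is absent, and $M_2(s_*)$ is the scalar $1$. For $p\ge2$,
\[
\det M_2(s_*)=-\frac{3(p^2+6p+1)}{(p+1)^2(p+2)(2p-1)}\ne0 .
\]
In both cases,
\[
\Gamma=\Lambda-f_0^2-2\,\mathbf f\cdot M_2(s_*)^{-1}\mathbf f=\frac{2(2p^3-7p^2-p+2)}{(p+1)^4(2p-1)(p^2+6p+1)} .
\]
So the last pitchfork goes to the right for $p\le3$ and to the left for $p\ge4$.

At a point \eqref{labels} with $2j<p$, the component of $v_2$ in $Y_{2k}$ tends to zero by Remark~\ref{rem-res}. Hence
\[
\gamma^2\,\Gamma=\gamma\,\|h_{j,\ell}^2\|^2-4\|h_ph_{j,\ell}\|^4 .
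\]
If $n=0$, then $j=0$, and $\Gamma=0$ would mean $(2p)!\,(2\ell)!=4\,((p+\ell)!)^2$. Among the integers $2\ell+1,\dots,2p$, the product of the upper half would then be four times that of the lower half. This is impossible, because some odd prime divides exactly one of these integers. For $2\ell<p$, such a prime is given by Bertrand's postulate. For $2\ell\ge p$, it is given by the Sylvester--Schur theorem \cite{Er}: a product of $d$ consecutive integers greater than $d$ has a prime factor greater than $d$.

For $p\le3$, the only point with $n\ge1$ is $(p,j,\ell)=(3,1,1)$. There $\gamma^2\Gamma=\frac5{32}-\frac14\ne0$.

\subsection{A branch with a different vortex pattern}\label{app-ex}

Take $p=9$ and $(j,\ell)=(7,1)$, so that $k=3$ and $\Omega_{12,1}\to2/3$. Put $g_i=h_{9-2i,i}$. The kernel of $A_{2/3}$ in $Y_{3i}$ is spanned by $g_i$ for $i\le4$ and is trivial for $i\ge5$. Gamma integrals give $2^{16}\gamma=12155$ and
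\begin{gather*}
2^{16}\|g_0g_i\|^2=7150,\ 6600,\ 7288,\ 8360\qquad(i=1,2,3,4),\\
2^{16}\langle g_1^2,g_0g_2\rangle=616\sqrt{42},\qquad2^{16}\langle g_1g_2,g_0g_3\rangle=744\sqrt{30}.
\end{gather*}
On $Y_{3i}$ with $1\le i\le4$, the scalar $M$ tends to $2\gamma^{-1}\|g_0g_i\|^2-1-3is$. At its zero for $i=1$, the limits of $2^{16}\gamma M$ for $i=2,3,4$ are $-3245$, $-4014$ and $-4015$. So $\Omega_{12,1}$ is non-resonant for all small $a>0$.

The component of \eqref{rec} in $Y_{3i}$ involves only the components of the $v_\nu$ in $Y_{3\nu}$. By Lemma~\ref{lem-red}, these tend to $\beta_\nu g_\nu$, where
\[
\beta_0=\beta_1=1,\qquad 3245\,\beta_2=616\sqrt{42},\qquad 4014\,\beta_3=2\cdot744\sqrt{30}\,\beta_2 .
\]
The leading Taylor coefficients of $g_0,\dots,g_3$ are the square roots of $2/9!$, $7/360$, $10/3$ and $2$. In the variable $w=\kappa_0\zeta^3/\kappa_1$, the polynomial $\Pi$ therefore tends to a multiple of
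\[
w^3+w^2+\frac{16}{59}\,w+\frac{1984}{276297}.
\]
This cubic changes sign at a root $-w_0$ with $0<w_0<0.03$. The remaining quadratic factor has discriminant $1+2w_0-3w_0^2-\frac{64}{59}<0$ and constant term greater than $0.24$.

By Lemma~\ref{lem-zeros} and \eqref{sym}, the solution $u_b$ has three vortices on one circle and six on a larger circle, all of charge one. The inner circle surrounds charge $0$ and the outer one surrounds charge $3$. No triangle of vortices surrounds a center of charge $2m_0-m=6$.

\begin{thebibliography}{99}

\bibitem{BBCE} A. Biasi, P. Bizo\'n, B. Craps, O. Evnin, \emph{Exact lowest-Landau-level solutions for vortex precession in Bose--Einstein condensates}, Phys. Rev. A 96 (2017), 053615.

\bibitem{CG} A. Contreras, C. Garc\'{\i}a-Azpeitia, \emph{Global bifurcation of vortex and dipole solutions in Bose--Einstein condensates}, C. R. Math. Acad. Sci. Paris 354 (2016), 265--269.

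\bibitem{CR1} M. G. Crandall, P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{CR2} M. G. Crandall, P. H. Rabinowitz, \emph{Bifurcation, perturbation of simple eigenvalues, and linearized stability}, Arch. Rational Mech. Anal. 52 (1973), 161--180.

\bibitem{Er} P. Erd\H{o}s, \emph{A theorem of Sylvester and Schur}, J. London Math. Soc. 9 (1934), 282--288.

\bibitem{GP} C. Garc\'{\i}a-Azpeitia, D. E. Pelinovsky, \emph{Bifurcations of multi-vortex configurations in rotating Bose--Einstein condensates}, Milan J. Math. 85 (2017), 331--367. Numbering refers to arXiv:1701.01494.

\bibitem{GGT} P. G\'erard, P. Germain, L. Thomann, \emph{On the cubic lowest Landau level equation}, Arch. Rational Mech. Anal. 231 (2019), 1073--1128.

\bibitem{GHT} P. Germain, Z. Hani, L. Thomann, \emph{On the continuous resonant equation for NLS. I. Deterministic analysis}, J. Math. Pures Appl. 105 (2016), 131--163.

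\bibitem{GR} I. S. Gradshteyn, I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{IM} R. Ignat, V. Millot, \emph{The critical velocity for vortex existence in a two-dimensional rotating Bose--Einstein condensate}, J. Funct. Anal. 233 (2006), 260--306.

\bibitem{IV} J. Ize, A. Vignoli, \emph{Equivariant Degree Theory}, de Gruyter, 2003.

\bibitem{KKC} T. Kapitula, P. G. Kevrekidis, R. Carretero-Gonz\'alez, \emph{Rotating matter waves in Bose--Einstein condensates}, Physica D 233 (2007), 112--137.

\bibitem{Ki} H. Kielh\"ofer, \emph{Bifurcation Theory}, 2nd ed., Springer, 2012.

\bibitem{KP} R. Koll\'ar, R. L. Pego, \emph{Spectral stability of vortices in two-dimensional Bose--Einstein condensates via the Evans function and Krein signature}, Appl. Math. Res. Express 2012, 1--46.

\bibitem{PK} D. E. Pelinovsky, P. G. Kevrekidis, \emph{Bifurcations of asymmetric vortices in symmetric harmonic traps}, Appl. Math. Res. Express 2013, 127--164.

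\bibitem{Ra} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{Se} R. Seiringer, \emph{Gross--Pitaevskii theory of the rotating Bose gas}, Comm. Math. Phys. 229 (2002), 491--509.

\end{thebibliography}

\end{document}
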